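\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\contr}{\mathbin{\lrcorner}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Res}{Res}

\title{Higher differentials of the period map\\ and the curves they determine}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute all differentials of the period map for curves in terms of the Witt
algebra, correcting a formula of Karpishpan, and then invert the computation.
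Every curve of genus at least five is determined by the second differential of
its period map, taken up to complex symplectic transformations. For each curve
of genus at least two we find the exact order of the differential needed.
\end{abstract}

Let $X$ be a smooth complete complex curve of genus $g\geq2$, and let $\Phi_X$
be the period map of its miniversal deformation. This is a holomorphic germ
from the base $(S_X,0)$ to the Lagrangian Grassmannian of $H^1(X,\C)$. Its
$n^{th}$ differential $d_0^n\Phi_X$ is the induced map on differential
operators of order $\leq n$, which amounts to the $n$-jet of $\Phi_X$.

The main theorem of Karpishpan's paper \cite{K} sets out to describe this
differential in terms of $X$, using the Witt algebra action of \cite{AD}. We
give a corrected description, and we determine exactly when it can be reversed,
so that $X$ is described in terms of the differential.

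Our starting point is Theorem \ref{thm:all}, a closed formula for the linear
part $\ell$ of $d_0^n\Phi_X$ for every $n$. For two vector fields $\zeta,\xi$
on a punctured disc in $X$ it reads
\begin{equation}\label{eq:two}
\ell(\zeta\xi):\ \omega\longmapsto \xi\contr\mathcal{L}_\zeta\omega
-\xi\contr dP(\zeta\contr\omega)-\zeta\contr dP(\xi\contr\omega),
\end{equation}
where $P$ is the projection defined by the extended Hodge structure of $X$.
Only the first term appears in \cite[Theorem 6.4]{K}. Remark \ref{rk:error}
shows that the other two cannot be dropped.

The main result of this paper goes in the opposite direction. An
{\em $n$-equivalence} from $X$ to a curve $Y$ is a pair consisting of a
$\C$-linear symplectic isomorphism $\gamma:H^1(X,\C)\to H^1(Y,\C)$ and a
biholomorphism $\psi:(S_X,0)\to(S_Y,0)$, such that $\gamma\circ\Phi_X$ and
$\Phi_Y\circ\psi$ have the same $n$-jet at $0$. We do not ask $\gamma$ to
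respect the lattice, or even complex conjugation. Let $n(X)$ be the least
$n\geq1$ such that every curve $n$-equivalent to $X$ is isomorphic to $X$. Call
$X$ {\em separated} if it is isomorphic to a smooth curve $A(u)=B(v)$ in
$\PP^1\times\PP^1$, with $A$ and $B$ rational functions of degree three. Such a
curve has genus four. Theorem \ref{thm:order} states that
\begin{equation}\label{eq:order}
n(X)=\begin{cases}
1&\text{if $X$ is not hyperelliptic, trigonal or a plane quintic,}\\
3&\text{if $X$ is separated,}\\
\infty&\text{if $g=2$ or $X$ is a plane quartic,}\\
2&\text{in all other cases.}
\end{cases}
\end{equation}
Theorem \ref{thm:main} says more. For example, when $g\geq5$ the map $\gamma$
in a $2$-equivalence is, up to sign, induced by an isomorphism of curves. So the
second differential determines the lattice and all the higher differentials.
For non-hyperelliptic curves of genus $\geq5$, Theorem \ref{thm:petri} extracts
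from it generators of the canonical ideal.

The first line of (\ref{eq:order}) is classical. It follows from the
Enriques--Babbage--Petri theorem, as observed in \cite{CGGH}. For the general
curve of genus four, Griffiths \cite{Gr} recovered the missing cubic from
additional data, the infinitesimal invariant of a normal function. Expansions
of the period map to all orders are known in other forms: see \cite{LZR} for one
using Green's operator, and \cite{TW} for the variational equations of Rauch
type that can be iterated. Theorem \ref{thm:all} is their Witt algebra form.
The second fundamental form was computed by Colombo, Pirola and Tortora
\cite{CPT} and by Colombo, Frediani and Ghigi \cite{CFG}. It has been applied to
totally geodesic submanifolds and asymptotic directions \cite{CFG,FP,CFP}. The
hyperelliptic divisor in genus three is studied up to $Sp(6,\C)$ in \cite{CF}.
We know of no earlier version of Theorems \ref{thm:petri}, \ref{thm:main} and
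\ref{thm:order} beyond first order.

The paper is organized as follows. Section 1 fixes notation, and section 2
computes the differentials. Sections 3, 4 and 5 analyze the second differential
for canonical curves of genus $\geq5$, for hyperelliptic curves, and in genus
four. Section 6 treats separated curves by means of the third differential.
The main theorems are assembled in section 7.

\section{Notation and some preliminaries}

We write $K$ for the canonical bundle of $X$, and put
$$H=H^1(X,\C),\qquad F=H^0(K),\qquad V=F^*=H^1(\mathcal{O}_X).$$
A Lagrangian complement $E$ to $F$ in $H$ is identified with $V$ by the pairing
$\frac1{2\pi i}\int\omega\wedge e$. The Lagrangians transverse to $E$ are the
graphs of the symmetric maps $F\to V$. In this chart the period map becomes a
germ
$$\tau=\tau_X:(S,0)\longrightarrow (S^2V,0),\qquad S=S_X.$$
The {\em linear part} of $d_0^n\Phi_X$ sends a differential operator $D$ at $0$
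to $\ell(D)=D\tau$. The choice $E=H^{0,1}$ gives the splitting used in
\cite{K}.

\begin{Def}
A {\em kernel} on $X$ is a symmetric meromorphic section $\beta$ of
$K\boxtimes K$, holomorphic off the diagonal of $X\times X$, and of the form
$(z-z')^{-2}dz\,dz'+(\text{holomorphic})$ along the diagonal.
\end{Def}

A symmetric section with a double pole and leading coefficient $1$
automatically has this form. Kernels form an affine space over $S^2F$. If
$\{\omega_k\}$ is a basis of $F$, the class in $H$ of the differential of the
second kind $\beta(\cdot,y)$ is
\begin{equation}\label{eq:class}
[\beta(\cdot,y)]=\sum_k e_k\,\omega_k(y),
\end{equation}
where $\{e_k\}$ is the dual basis of a Lagrangian complement $E$. For the
normalized kernel this restates the fact that its $a$-periods vanish and its
$b$-periods are $2\pi i\,\omega_k(y)$ in a normalized basis \cite{Fay}. Adding
$\sum b_{jk}\omega_j\otimes\omega_k$ to $\beta$ adds $\sum_j b_{jk}\omega_j$ to
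$e_k$. Hence (\ref{eq:class}) is a bijection between kernels and Lagrangian
complements. From now on $\beta$ and $E$ correspond to each other.

Let $I$ be the kernel of the multiplication $S^2F\to H^0(2K)$, and let
$\Sigma\subset\PP(V)$ be its zero locus. We regard $Q\in I$ as a symmetric
bilinear form $Q(x,y)$. If $X$ is hyperelliptic and $g\geq3$, multiplication is
not surjective and $\Sigma$ is a rational normal curve.

\medskip\noindent{\bf Facts} (Noether, Enriques, Babbage, Petri, Maroni; see
\cite[Ch.~III]{ACGH} and \cite{Sch}). Let $X$ be non-hyperelliptic. Then
$S^2F/I=H^0(2K)$. If $g\geq4$, the ideal of the canonical curve
$X\subset\PP(V)$ is generated by quadrics and cubics, and exactly one of the
following holds.
\begin{itemize}
\item[(i)] The ideal of $X$ is generated by $I$.
\item[(ii)] $X$ is trigonal and $g\geq5$. Then $\Sigma$ is a smooth rational
normal scroll of type $(a,b)$, with $1\leq a\leq b$ and $a+b=g-2$, and
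$X\in|3L-(g-4)R|$. Here $L$ is the hyperplane class and $R$ is a ruling.
\item[(iii)] $X$ is a plane quintic, and $\Sigma$ is the Veronese surface.
\item[(iv)] $g=4$, $\Sigma$ is a quadric of rank $3$ or $4$, and $X$ is its
complete intersection with a cubic.
\end{itemize}
In (ii) and (iii) the surface $\Sigma$ is projectively normal, and $I$
generates its ideal.

\medskip\noindent{\bf Convention.} Given an $n$-equivalence $(\gamma,\psi)$
from $X$ to $Y$, we identify $H^1(Y,\C)$ with $H$ by $\gamma$ and use the same
$E$ for both curves. Then $H^0(K_Y)=F$, and $\tau_X$ agrees with
$\tau_Y\circ\psi$ to order $n$.

\section{The differentials of the period map}

Fix $p\in X$ and a coordinate $z$ centered at $p$, defined on $|z|\leq1$. Let
$\zeta_1,\dots,\zeta_n$ be vector fields on this disc, holomorphic except for
poles at $p$. Take circles $C_i=\{|z|=r_i\}$ with $1>r_1>\dots>r_n>0$. For
small $t\in\C^n$, cut $X$ along these circles, and identify a point $z$ near
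$C_i$ on the inner piece with $\exp(t_i\zeta_i)(z)$ on the outer piece. This
gives a family $X_t$, and so a map $(\C^n,0)\to(S,0)$.

We write $\zeta_1\cdots\zeta_n$ for the image of
$\partial_{t_1}\cdots\partial_{t_n}|_0$. Up to the sign of the $\zeta_i$, this
is the Witt algebra uniformization of \cite{AD,K}. The symbol of this operator
is, up to sign, the product of the classes $[\zeta_i]\in H^1(\Theta_X)=T_0S$.
Since every class arises from some $\zeta$, these operators span all the higher
tangent spaces of $S$ at $0$.

Let $\cH'=\C((z))/\C$ and $\cH'_+=\C[[z]]/\C$, with the symplectic form
$\langle f,f'\rangle=\Res f\,df'$. Define $P:\cH'\to\cH'$ by
$$d(Pf)(x)=-\Res_{y=p}\beta(x,y)f(y).$$
Then $Pf$ has the same principal part as $f$, and $d(Pf)$ is holomorphic on
$X-p$ with class in $E$. Thus $P$ is a projection with kernel $\cH'_+$. For
$E=H^{0,1}$ its image is the subspace $Z$ of the extended Hodge structure
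\cite[\S4]{K}.

For $J=\{j_1<\dots<j_r\}$, let $\zeta_J$ be the operator
$\zeta_{j_r}\circ\dots\circ\zeta_{j_1}$ on $\cH'$. The symbol $\oint$ includes
the factor $1/2\pi i$.

\begin{Thm}\label{thm:all}
Let $\omega,\omega'\in F$, with $\omega=df$ and $\omega'=df'$ near $p$. Then
$\ell(\zeta_1\cdots\zeta_n)(\omega,\omega')$ equals
\begin{equation}\label{eq:paths}
\sum_{\pi\in\mathfrak{S}_n}\oint_{C_1}\!\!\cdots\oint_{C_n}
\omega(x_{\pi(1)})\,\omega'(x_{\pi(n)})
\prod_{j=1}^{n-1}\beta(x_{\pi(j)},x_{\pi(j+1)})\prod_{i=1}^n\zeta_i(x_i),
\end{equation}
where $x_i$ runs over $C_i$. It also equals
\begin{equation}\label{eq:parts}
\sum_{k=1}^n(-1)^{k-1}\sum_{(J_1,\dots,J_k)}
\langle\zeta_{J_k}P\zeta_{J_{k-1}}P\cdots P\zeta_{J_1}f,\ f'\rangle,
\end{equation}
where the inner sum is over the ordered partitions of $\{1,\dots,n\}$ into $k$
non-empty sets.
\end{Thm}

\begin{proof}
We solve a jump problem, as is done for plumbing in \cite{HN}. Let $\omega_t$
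be the holomorphic form on $X_t$ with class $\omega+\tau(t)\omega$. It depends
holomorphically on $t$. Let $\omega^0,\dots,\omega^n$ be its restrictions to
the pieces, numbered from the outside. Each extends across its boundary
circles.

Since $\omega^n$ is holomorphic on a disc, all the periods over the $C_i$
vanish. We may therefore choose primitives $f_i$ of $\omega^i$, with $f_0$
defined only near $C_1$, such that $f_i=\exp(t_i\zeta_i)^*f_{i-1}$ near $C_i$.
Put
$$h_i=f_i-f_{i-1},\qquad B_i(x)=\oint_{C_i}\beta(x,y)h_i(y).$$
By Cauchy's formula, $B_i$ jumps by $dh_i$ as one crosses $C_i$ inwards. So
$\omega_t-\sum B_i$ is a holomorphic form on $X$. The first cohomology of the
outer piece is $H$, and by (\ref{eq:class}) the class of $B_i$ there is
$\sum_ke_k\oint_{C_i}h_i\omega_k\in E$. Comparing components in $F\oplus E$
gives
\begin{equation}\label{eq:jump}
\omega_t=\omega+\sum_iB_i,\qquad
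\tau(t)(\omega,\omega')=\sum_i\oint_{C_i}h_i\,\omega'.
\end{equation}

Modulo $(t_1^2,\dots,t_n^2)$ we have $h_i=t_i\zeta_i\contr\omega^{i-1}$ and
$t_ih_i=0$. Hence $h_i=t_i\zeta_i\contr(\omega+\sum_{j\neq i}B_j)$. Iterating
this relation and taking the coefficient of $t_1\cdots t_n$ in (\ref{eq:jump})
yields (\ref{eq:paths}).

For the second formula, expand in powers of $t$. Since
$f_{i-1}=e^{-t_i\zeta_i}f_i$, the Taylor coefficients of $f_0$ continue inside
$C_1$ with poles only at $p$. Thus $f_n=(1+A)f_0$ in $\cH'[[t]]$, where
$$A=e^{t_n\zeta_n}\cdots e^{t_1\zeta_1}-1.$$
If $\alpha$ is a holomorphic form on $|z|\leq r_1$, the sum
$\sum_i\oint_{C_i}h_i\alpha$ telescopes to $-\oint_{C_1}f_0\alpha$. So
(\ref{eq:jump}) becomes
$$f_0=f+Pf_0,\qquad \tau(t)(\omega,\omega')=-\langle f_0,f'\rangle.$$
As $f_n\in\cH'_+[[t]]$, we have $Pf_0=-PAf_0$ and
$-\langle f_0,f'\rangle=\langle Af_0,f'\rangle$. Therefore
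$$\tau(t)(\omega,\omega')=\langle A(1+PA)^{-1}f,f'\rangle,$$
and the coefficient of $t_1\cdots t_n$ is (\ref{eq:parts}).
\end{proof}

By the chain rule, these linear parts determine the whole of $d_0^n\Phi_X$. For
$n=1$ the theorem says that $d_0\tau$ is dual to the multiplication
$S^2F\to H^0(2K)$. For $n=2$ it gives (\ref{eq:two}).

\begin{Rk}\label{rk:error}
Theorems 6.4 and 8.2(a) of \cite{K} keep only the term $k=1$ of
(\ref{eq:parts}). This fails in every genus $g\geq2$. Indeed, for $n=2$ and
$\zeta_1=\zeta_2=\zeta$ that term is $-\langle\zeta f,\zeta f'\rangle$, which
is skew-symmetric, whereas $\ell$ takes symmetric values. To see that it need
not vanish, let $p$ be a non-Weierstrass point. Choose $\omega'$ with a simple
zero at $p$, a coordinate in which $\omega'=(z+z^2)dz$, and
$\omega=(1+\cdots)dz$. For $\zeta=z^{-1}d/dz$ we get
$\langle\zeta f,\zeta f'\rangle=1$.

The missing terms are lost in \cite[Lemma 6.2]{K}, which is valid only to first
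order. The factorization through the Kodaira--Spencer classes $\kappa_n$ is not
affected, as $\kappa_n$ is bijective for a miniversal family. In the pairing of
\cite[Theorem 7.4]{K}, the value on $\zeta\otimes\xi$ must be replaced by
(\ref{eq:two}).
\end{Rk}

For $Q\in I$ the function $\langle Q,\tau\rangle$ on $S$ has a critical point at
$0$. Let
$$\rho(Q)\in S^2T_0^*S=S^2H^0(2K)$$
be one half of its Hessian. For $E=H^{0,1}$, the following statement is the
theorem of \cite{CPT,CFG}.

\begin{Cor}\label{cor:rho}
On $X\times X$ we have $\rho(Q)(x,y)=Q(x,y)\,\beta(x,y)$.
\end{Cor}

\begin{proof}
The section $Q$ is symmetric and vanishes on the diagonal, so it vanishes there
to order two. Hence $Q\beta$ is holomorphic. By (\ref{eq:paths}), the value of
the Hessian on $[\zeta_1],[\zeta_2]$ is
$2\oint\!\oint Q\beta\,\zeta_1\zeta_2$, and the residue pairing is Serre
duality.
\end{proof}

Suppose $X$ is not hyperelliptic. Then $d_0\tau$ identifies $T_0S$ with
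$T=I^\perp\subset S^2V$, and $T^*=S^2F/I$. So $\rho(Q)$ defines a section of
$\mathcal{O}(2)\boxtimes\mathcal{O}(2)$ on all of $\Sigma\times\Sigma$. The
pair $(I,\rho)$ is exactly the $2$-jet at $0$ of the submanifold
$\tau(S)\subset S^2V$.

\section{The second differential and the canonical ideal}

In this section $X$ is non-hyperelliptic and $g\geq5$.

\begin{Def}
A tensor $\sum l_i\otimes Q_i\in F\otimes I$ is {\em admissible} if
$\sum l_i(x)Q_i(x,y)=0$ for all $x,y\in\Sigma$. For such a tensor and
$\xi\in T$, we call
$$\sum l_i\cdot\rho(Q_i)(\,\cdot\,,\xi)\ \in\ S^3F/F\cdot I$$
a {\em derived cubic}.
\end{Def}

The derived cubics depend only on $(I,\rho)$.

\begin{Thm}\label{thm:petri}
The ideal of the canonical curve $X$ is generated by $I$ and the derived cubics.
\end{Thm}

\begin{proof}
By Corollary \ref{cor:rho}, the sum $\sum l_i(x)\rho(Q_i)(x,y)$ vanishes on
$X\times X$ for every admissible tensor. Evaluations at points $y\in X$ span
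$T$, so the derived cubics vanish on $X$. This settles case (i). In cases (ii)
and (iii) we must show that they span the sections of $\mathcal{O}_\Sigma(3)$
vanishing on $X$. Let $f$ be the equation of $X$ on $\Sigma$.

{\em The trigonal case.} The space to be spanned is $f\cdot H^0((g-4)R)$. Put
$U=H^0(\Sigma,L-R)$. Let $s_0,s_1$ be a basis of $H^0(R)$, and let
$\delta(x,y)=s_0(x)s_1(y)-s_1(x)s_0(y)$. For $\sigma,\sigma'\in U$ the formula
$$Q_{\sigma,\sigma'}(x,y)=\delta(x,y)\,
\bigl(\sigma(x)\sigma'(y)-\sigma'(x)\sigma(y)\bigr)$$
defines an element of $I$. For $s\in H^0(R)$ the tensor
\begin{equation}\label{eq:adm}
s\sigma\otimes Q_{\sigma',\sigma''}+s\sigma'\otimes Q_{\sigma'',\sigma}
+s\sigma''\otimes Q_{\sigma,\sigma'}
\end{equation}
is admissible, because a determinant with two equal rows vanishes.

Fix a general point $y\in X$. Choose a coordinate $u$ on the base of the scroll
and a coordinate $v$ on the rulings so that $y=(0,0)$ and
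$$U=\{p(u)+q(u)v\ :\ \deg p\leq b-1,\ \deg q\leq a-1\}.$$
The subspace $U_y$ of sections vanishing at $y$ is given by $p(0)=0$. Since
$b\geq2$, its only base point on $\Sigma$ is $y$. The section
$\phi=\delta(\cdot,y)\beta(\cdot,y)$ on $X$ has a simple pole at $y$, and no
other pole.

Choose $\sigma''\in U$ with $\sigma''(y)=1$. For $\sigma\in U_y$ put
$$e(\sigma)=\rho(Q_{\sigma,\sigma''})(\cdot,y)\in H^0(\Sigma,2L).$$
By Corollary \ref{cor:rho}, $e(\sigma)|_X=\sigma\phi$. The same corollary gives
$\rho(Q_{\sigma,\sigma'})(\cdot,y)=0$ for $\sigma,\sigma'\in U_y$. So the
derived cubic attached to (\ref{eq:adm}) and $y$ is $s$ times
$$\sigma e(\sigma')-\sigma'e(\sigma)=f\cdot m(\sigma,\sigma'),\qquad
m(\sigma,\sigma')\in H^0((g-5)R).$$
It suffices to show that the $m(\sigma,\sigma')$ span $H^0((g-5)R)$, which has
dimension $g-4$.

A general ruling meets $X$ in three distinct points. The restriction of
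$e(\sigma)$ to it is a quadratic polynomial, so it is determined by the values
of $\sigma\phi$ at those points. It therefore depends only on the restriction
of $\sigma$ to the ruling, which lies in a two-dimensional space. Since $m$ is
alternating, it follows that
$$m(p+qv,\ p'+q'v)=\lambda(u)\,(pq'-p'q)$$
for a single rational function $\lambda$. Here primes are labels, not
derivatives. As $\sigma,\sigma'$ range over $U_y$, the polynomials $pq'-p'q$
span $\langle u,u^2,\dots,u^{g-4}\rangle$. So we are done unless $\lambda=0$.

If $\lambda=0$, the ratio $e(\sigma)/\sigma$ is independent of $\sigma\in U_y$.
It is then holomorphic on $\Sigma-y$, hence on the smooth surface $\Sigma$.
But its restriction to $X$ is $\phi$, which has a pole. This is a contradiction.

{\em The plane quintic.} Use homogeneous coordinates $x=(x_1,x_2,x_3)$ on
$\Sigma=\PP^2$. The space to be spanned is $\langle x_1f,x_2f,x_3f\rangle$. The
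forms $Q_{ij}=(x\times y)_i(x\times y)_j$ belong to $I$. The tensors
$\sum_jx_kx_j\otimes Q_{ij}$ are admissible, since $x\cdot(x\times y)=0$.

We may assume that $y=(0,0,1)$ lies on $X$, and we put $\phi=\beta(\cdot,y)$.
The quartics $r_{ij}=\rho(Q_{ij})(\cdot,y)$ satisfy $r_{i3}=0$ and
$$r_{11}|_X=x_2^2\phi,\qquad r_{12}|_X=-x_1x_2\phi,\qquad
r_{22}|_X=x_1^2\phi.$$
The resulting derived cubics are the products of the $x_k$ with the quintics
$x_1r_{11}+x_2r_{12}$ and $x_1r_{12}+x_2r_{22}$. These quintics are constant
multiples of $f$. If both were zero, then $r_{11}/x_2^2=r_{22}/x_1^2$ would be
a polynomial restricting to $\phi$ on $X$. This is impossible because $\phi$
has a pole.
\end{proof}

\section{The hyperelliptic case}

\begin{Prop}\label{prop:hyp}
Let $X$ be hyperelliptic of genus $g\geq3$, and let $(\gamma,\psi)$ be a
$2$-equivalence from $X$ to $Y$. Then $\gamma$ is induced by an isomorphism
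$X\to Y$.
\end{Prop}

\begin{proof}
The two curves have the same $I$. So $Y$ is hyperelliptic, and both are double
covers of the same rational normal curve $\Sigma$. Write them as $w^2=h(u)$ and
$w^2=\tilde h(u)$. After rescaling $\tilde h$, we may assume that $\gamma$ sends
$u^jdu/w$ to $u^jdu/w$ for $0\leq j\leq g-1$.

The kernels on $X$ are given by the classical formula
$$\beta=\frac{G(u,u')+ww'}{2(u-u')^2}\cdot\frac{du\,du'}{ww'},$$
where $G$ is symmetric, of degree $\leq g+1$ in each variable, and
$G(u,u)=h(u)$. Indeed, near a general point of the graph of the involution, the
numerator is a symmetric function of $u,u'$ that vanishes for $u=u'$. So it
vanishes to order two, and $\beta$ has no pole there. The leading coefficient
on the diagonal is $1$. Varying $G$ adds an arbitrary element of $S^2F$. Let
$G$ and $\tilde G$ give the kernels of $X$ and $Y$ that correspond to $E$.

Omit the factors $du/w$. The elements of $I$ are then $Q=(u-u')^2q(u,u')$, with
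$q$ symmetric of degree $\leq g-3$ in each variable. Also
$H^0(2K)=W^+\oplus W^-$, where
$$W^+=\langle1,u,\dots,u^{2g-2}\rangle,\qquad
W^-=w\,\langle1,u,\dots,u^{g-3}\rangle.$$
In the dual decomposition $T_0S=T^+\oplus T^-$ we have $T^-=\ker d_0\tau$.
Corollary \ref{cor:rho} gives
$$2\rho(Q)=qG+q\,ww'\ \in\ S^2W^+\oplus S^2W^-.$$
The second summand runs through all of $S^2W^-$ (compare \cite{OS}). Hence
$$T^+=\{\xi\ :\ \rho(Q)(\xi,T^-)=0\ \text{ for all }Q\in I\}.$$

It follows that $d_0\psi$ preserves both summands. It is also compatible with
the isomorphisms $d_0\tau:T^+\to I^\perp$ for the two curves. So
$qG=q\tilde G$ for all $q$. Thus $G=\tilde G$, and consequently $h=\tilde h$.
The isomorphism $(u,w)\mapsto(u,w)$ induces $\gamma$ on $F$. It matches the
kernels, hence the complements $E$, so it induces $\gamma$ on all of $H$.
\end{proof}

\section{Curves of genus four}

Now let $X$ be non-hyperelliptic of genus four, so that $I=\C Q$. Let $Y$ be
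$2$-equivalent to $X$. By our convention, $Y$ is a canonical curve on the same
quadric $\Sigma$, with the same $\rho(Q)$.

\begin{Prop}\label{prop:cone}
If $\Sigma$ is a cone, then $Y=X$.
\end{Prop}

\begin{proof}
Choose affine coordinates on $\Sigma$ with $F=\langle1,u,u^2,v\rangle$ and
$Q=(u-u')^2$. The smooth complete intersection $X$ misses the vertex, so its
equation $f(u,v)$ may be taken to be a monic cubic in $v$. The isomorphism
$\mathcal{O}_X(1)\cong K$ is $l\mapsto c\,l\,du/f_v$ for a constant $c\neq0$.

Fix a general $u$, and let $v_1,v_2,v_3$ be the roots of $f(u,\cdot)$. As in
\cite{FP}, the form $\rho(Q)$ is diagonal on these points. Precisely, Corollary
\ref{cor:rho} gives
$$\rho(Q)\bigl((u,v_i),(u,v_j)\bigr)=c^{-2}f_v(u,v_i)^2\,\delta_{ij}.$$
On the ruling over $u$, the form $\rho(Q)$ has degree $\leq2$ in each variable.
So these nine values determine it:
$$\rho(Q)\bigl((u,v),(u,v')\bigr)=
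c^{-2}\,\frac{f(u,v)f_v(u,v')-f(u,v')f_v(u,v)}{v-v'}.$$
This expression determines the pencil $\langle f,f_v\rangle$ of polynomials in
$v$. If $\tilde f$ is the monic equation of $Y$, then
$\langle\tilde f,\tilde f_v\rangle$ is the same pencil. Comparing leading terms
gives $\tilde f=f+\lambda f_v$ and $\tilde f_v=f_v$. Hence $\lambda f_{vv}=0$,
and $\tilde f=f$.
\end{proof}

From now on let $\Sigma=\PP^1\times\PP^1$, with $F=\langle1,u,v,uv\rangle$ and
$Q=(u-u')(v-v')$. Let $\cA$ and $\cB$ be the spaces of polynomials of degree
$\leq3$ in $u$ and in $v$. We scale the equation $f\in\cA\otimes\cB$ of $X$ so
that the isomorphism $\mathcal{O}_X(1)\cong K$ is $l\mapsto l\,du/f_v$. We scale
the equation $\tilde f$ of $Y$ in the same way.

The tensor $f$ has rank $\geq2$, since $X$ is irreducible. It has rank $2$
exactly when $X$ is separated. Put
$$\Lambda^2f=f(u,v)f(u',v')-f(u,v')f(u',v)\ \in\
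\Lambda^2\cA\otimes\Lambda^2\cB.$$
Every element of $\Lambda^2\cA\otimes\Lambda^2\cB$ is divisible by $Q$, and the
quotient lies in $S^2T^*$.

\begin{Lemma}\label{lem:compound}
For a suitable $E$ we have $\rho(Q)=\Lambda^2f/Q$. For every $E$ this equality
holds modulo $Q\cdot S^2F$.
\end{Lemma}

\begin{proof}
By Corollary \ref{cor:rho} it suffices to show that
$$\frac{\Lambda^2f}{Q^2}\cdot\frac{du\,du'}{f_v(u,v)f_v(u',v')}$$
is a kernel on $X$. (Expressions of this type are known for plane curves; see
\cite{Ey}.) It is symmetric, and its poles lie on $Q=0$. On $X\times X$ we have
$\Lambda^2f=-f(u,v')f(u',v)$. Both factors vanish where $u=u'$ and where
$v=v'$, while $Q$ vanishes simply along the components of these loci other than
the diagonal. So the only pole is the diagonal. There the leading term of
$\Lambda^2f$ is $f_v^2\,(v-v')^2$, as required.
\end{proof}

Let $\eps$ denote both $(u-u')^3\in\Lambda^2\cA$ and
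$(v-v')^3\in\Lambda^2\cB$. These are non-degenerate alternating tensors. Suppose
that $b\in S^2F$ and $Q^2b\in\Lambda^2\cA\otimes\Lambda^2\cB$. Then $b$ is
alternating in $u,u'$ and in $v,v'$, so it is a multiple of $Q$. Hence division
by $Q$ gives an embedding
\begin{equation}\label{eq:N}
N:=(\Lambda^2\cA\otimes\Lambda^2\cB)/\C\,\eps\otimes\eps\ \hookrightarrow\
S^2T^*/Q\cdot S^2F.
\end{equation}
By Lemma \ref{lem:compound} we conclude that
\begin{equation}\label{eq:same}
\Lambda^2f-\Lambda^2\tilde f\in\C\,\eps\otimes\eps.
\end{equation}

\begin{Prop}\label{prop:rank}
If $X$ is not separated, then $Y=X$. If $X$ is separated, with
$f\in\cA_0\otimes\cB_0$ for two-dimensional subspaces $\cA_0\subset\cA$ and
$\cB_0\subset\cB$, then $\tilde f\in\cA_0\otimes\cB_0$.
\end{Prop}

\begin{proof}
View $f$ and $\tilde f$ as linear maps $\cA^*\to\cB$, and $\eps$ as a
symplectic form on $\cA^*$. By (\ref{eq:same}),
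$$f\lambda\wedge f\mu=\tilde f\lambda\wedge\tilde f\mu\qquad
\text{whenever }\eps(\lambda,\mu)=0.$$
Suppose that $f$ has rank $\geq3$. For general $\lambda$, the map $f$ is
injective on $\lambda^\perp$. Let $\lambda,\mu,\nu$ be a basis of
$\lambda^\perp$. Then $\tilde f\lambda$ lies in both of the planes
$\langle f\lambda,f\mu\rangle$ and $\langle f\lambda,f\nu\rangle$. So
$\tilde f\lambda=c(\lambda)f\lambda$. The rational function $c$ is homogeneous
of degree zero and regular off $\ker f$, which has codimension $\geq3$. Hence
$c$ is constant, and $Y=X$.

Now let $f$ have rank $2$. Exchanging the roles of $f$ and $\tilde f$ above
shows that $\tilde f$ has rank $2$ as well. So
$\Lambda^2f=\alpha\otimes\theta$ and
$\Lambda^2\tilde f=\tilde\alpha\otimes\tilde\theta$ with non-zero decomposable
factors, none of which is a multiple of $\eps$. Reducing (\ref{eq:same}) modulo
$\eps$ in the first factor shows that $\theta$ and $\tilde\theta$ are
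proportional. Reducing in the second factor does the same for $\alpha$ and
$\tilde\alpha$.
\end{proof}

\begin{Prop}\label{prop:fail}
Every separated curve is $2$-equivalent to a curve not isomorphic to it.
\end{Prop}

\begin{proof}
Identify $\cA_0\otimes\cB_0$ with the $2\times2$ matrices. Then $\Lambda^2f$
depends only on $\det f$. Any $\tilde f$ near $f$ with the same determinant
defines a smooth curve $Y$. In the charts given by Lemma \ref{lem:compound},
the hypersurfaces $\tau_X(S_X)$ and $\tau_Y(S_Y)$ have the same $2$-jet. So $X$
and $Y$ are $2$-equivalent.

These curves $Y$ form a three-dimensional family. An isomorphism $X\to Y$ is
induced by an automorphism of $\Sigma$ preserving the pair of pencils
$\cA_0,\cB_0$. A map $\PP^1\to\PP^1$ of degree three has at least two
ramification points, so each pencil has a stabilizer of dimension $\leq1$ in
$PGL_2$. Hence the curves $Y$ isomorphic to $X$ form a family of dimension
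$\leq2$.
\end{proof}

\section{The third differential}

The third differential records how the class of $\Lambda^2f$ moves with the
curve. This is enough to distinguish the curves just constructed. Let
$D_f:\cA\otimes\cB\to N$ be the derivative at $f$ of the map
$f\mapsto[\Lambda^2f]$.

\begin{Lemma}\label{lem:third}
Let $X$ lie on a smooth quadric. The subspace $\operatorname{im}D_f\subset N$
depends only on the $3$-jet at $0$ of the hypersurface $M=\tau(S)\subset S^2V$.
\end{Lemma}

\begin{proof}
Fix $e\in S^2V$ with $\langle Q,e\rangle=1$, and write $M$ as a graph
$m(t)=t+h(t)e$ over $T$. Its conormal line at $m(t)$ is spanned by
$Q_t=Q-d_th$, where $d_th$ is extended by zero on $e$. Fix a local holomorphic
section of the submersion $a\mapsto Q(a\,\cdot\,,a\,\cdot\,)$ from $GL(V)$ to
$S^2F$, taking $Q$ to $1$. Let $a_t$ be its value at $Q_t$. Then
$$M_t=a_t\cdot(M-m(t))$$
is a hypersurface through $0$ with tangent space $T$. Let
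$j(t)\in S^2T^*/Q\cdot S^2F$ be the class of one half of the Hessian of
$Q|_{M_t}$ at $0$. It is a fixed holomorphic function of the first and second
derivatives of $h$ at $t$. So $j(0)$ and $d_0j$ depend only on the $3$-jet
of $M$.

Let $X_t$ be the curve corresponding to $m(t)$. The translate $M-m(t)$ is the
image of the period map of $X_t$, in the chart with the same complement $E$.
Applying $a_t$ places the canonical model of $X_t$ on $\Sigma$. Its normalized
equation $f_t$ is holomorphic in $t$, and $f_0=f$. By Lemma \ref{lem:compound}
and (\ref{eq:N}), we have $j(t)=[\Lambda^2f_t]\in N$.

Let $\mathfrak g=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\C$, with the last
summand acting by scalars. Since $X$ has no non-zero vector fields and dominates
both factors of $\Sigma$, the space $\mathfrak gf$ has dimension $7$. Its
elements give trivial first-order deformations of $X$. The family $X_t$ is
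miniversal, so the derivatives of $f_t$ at $0$ span a nine-dimensional space
that meets $\mathfrak gf$ in zero. As $\dim\cA\otimes\cB=16$, we obtain
$$\operatorname{im}D_f=\operatorname{im}d_0j+D_f(\mathfrak gf)
=\operatorname{im}d_0j+\mathfrak g\,j(0).$$
The last equality holds because $\Lambda^2$ is homogeneous and
$SL_2\times SL_2$-equivariant.
\end{proof}

\begin{Prop}\label{prop:sep}
If $X$ is separated and $Y$ is $3$-equivalent to $X$, then $Y=X$ in $\PP(V)$.
\end{Prop}

\begin{proof}
By Proposition \ref{prop:rank}, both $f$ and $\tilde f$ lie in
$\cA_0\otimes\cB_0$. By Lemma \ref{lem:third},
$\operatorname{im}D_f=\operatorname{im}D_{\tilde f}$. Put
$W=(\cA/\cA_0)\otimes(\cB/\cB_0)$, which has dimension four. Consider the
quotient
$$(\Lambda^2\cA/\Lambda^2\cA_0)\otimes(\Lambda^2\cB/\Lambda^2\cB_0)
\ \supset\ (\cA_0\otimes\cB_0)\otimes W.$$
If $f=\sum a_i\otimes b_i$, the derivative of $\Lambda^2$ at $f$ in the
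direction $a\otimes b$ is $\sum(a_i\wedge a)\otimes(b_i\wedge b)$. So the image
of this derivative in the quotient is $f\otimes W$. The same holds for
$\tilde f$.

Thus $f\otimes W$ and $\tilde f\otimes W$ agree modulo the image of
$\eps\otimes\eps$. These two four-dimensional spaces therefore lie in a space
of dimension $\leq5$, and they have a non-zero vector in common. This forces
$f$ and $\tilde f$ to be proportional.
\end{proof}

\section{Recovering the curve}

\begin{Thm}\label{thm:main}
Let $X$ be a curve of genus $\geq4$, or a hyperelliptic curve of genus $3$. Put
$n=3$ if $X$ is separated, and $n=2$ otherwise. If $(\gamma,\psi)$ is an
$n$-equivalence from $X$ to a curve $Y$, then $\gamma=\pm\varphi_*$ for an
isomorphism $\varphi:X\to Y$.
\end{Thm}

\begin{proof}
The hyperelliptic case is Proposition \ref{prop:hyp}. Otherwise $X$ and $Y$ are
canonical curves in $\PP(V)$ with the same $(I,\rho)$. They coincide, by Theorem
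\ref{thm:petri} if $g\geq5$, and by Propositions \ref{prop:cone},
\ref{prop:rank} and \ref{prop:sep} if $g=4$. So there are an isomorphism
$\varphi:X\to Y$ and a constant $c$ with $\gamma|_F=c\,\varphi_*|_F$.

Composing with $\varphi^{-1}$, we may assume that $Y=X$ and that $\gamma$ is an
automorphism of $H$ acting on $F$ by $c$. Let $\tau'$ and $\beta'$ be the
period map and the kernel for the complement $\gamma E$. In that chart
$\gamma\circ\Phi_X$ equals $c^{-2}\tau$. So $c^{-2}\tau$ and $\tau'\circ\psi$
agree to second order.

The first-order terms give $d_0\psi=c^{-2}$. By Corollary \ref{cor:rho}, the
second-order terms give $c^{-2}Q\beta=c^{-4}Q\beta'$ for all $Q\in I$. Since
$I\neq0$, we get $\beta'=c^2\beta$. Comparing the poles shows that $c^2=1$.
Then $\beta'=\beta$, so $\gamma E=E$ and $\gamma=\pm1$.
\end{proof}

\begin{Cor}
Under the hypotheses of Theorem \ref{thm:main}, $\gamma$ maps $H^1(X,\Z)$ onto
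$H^1(Y,\Z)$. Moreover, $\gamma\circ\Phi_X=\Phi_Y\circ\psi'$ for some
biholomorphism $\psi'$, so the differentials of all orders correspond.
\end{Cor}

\begin{proof}
The element $-1$ preserves the lattice and acts trivially on the Grassmannian.
Take for $\psi'$ the map of miniversal deformations induced by $\varphi$.
\end{proof}

\begin{Thm}\label{thm:order}
For every curve $X$ of genus $g\geq2$, the number $n(X)$ is given by
{\rm(\ref{eq:order})}.
\end{Thm}

\begin{proof}
If $g=2$ or $X$ is a plane quartic, then $\Phi_X$ is a local biholomorphism. Any
two such curves of the same genus are therefore $n$-equivalent for all $n$, and
$n(X)=\infty$.

In general, two curves are $1$-equivalent exactly when some linear isomorphism
between their spaces $F$ matches their spaces $I$. In case (i) of section 1 this
gives $n(X)=1$. For separated curves, Theorem \ref{thm:main} and Proposition
\ref{prop:fail} give $n(X)=3$.

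For the remaining curves Theorem \ref{thm:main} gives $n(X)\leq2$, and we must
show that $n(X)>1$. All hyperelliptic curves of a given genus are
$1$-equivalent, which settles that case. In cases (ii)--(iv), the curves near
$X$ in its linear system on $\Sigma$ are canonical curves with the same $I$.
Any isomorphism between two of them is induced by a projective automorphism of
$\Sigma$. The linear system has dimension $\geq2g+7$ by Riemann--Roch. The
automorphism group of $\Sigma$ has dimension $\max(6,b-a+5)$ in case (ii), $8$
in case (iii), and at most $7$ in case (iv). All of these are $\leq g+3$, so the
curves are not all isomorphic.
\end{proof}

\begin{Rk}
Requiring $\gamma$ to preserve $H^{0,1}$ only restricts the equivalences. So
Theorem \ref{thm:main} applies in particular to the differentials with the
splitting of \cite{K}. Our lower bound for separated curves concerns complex
symplectic equivalence. We do not know whether the extra knowledge of $H^{0,1}$
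lowers the order from three to two for these curves.
\end{Rk}

\end{document}
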